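\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks

\newcommand{\z}[1]{\zeta_{#1}}
\newcommand{\nf}{n_{\!f}}
\newcommand{\as}{a_{\rm s}}
\newcommand{\ep}{\epsilon}
\newcommand{\MSb}{$\overline{\mbox{MS}}$}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cD}{{\cal D}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cL}{{\cal L}}

\begin{document}

\title{ALL-ORDER LARGE-$\nf$ RESULTS AND\\ FIVE-LOOP SOFT-GLUON EFFECTS IN DIS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We derive the non-abelian next-to-leading large-$\nf$ part of the light-like
cusp anomalous dimension of QCD to all loop orders in closed form. It
reproduces the known two-, three- and four-loop terms. At five loops it
completes the $\nf^3$ part of $A_5$, the last coefficient missing for the
N$^4$LL soft-gluon exponent of deep-inelastic scattering (DIS).
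\end{abstract}

\section{Introduction}

Structure functions at large $x$ are dominated by soft-gluon logarithms. Their
resummation \cite{SCT} is controlled by the cusp anomalous dimension
$A=\sum_l \as^lA_l$, with $\as=\alpha_{\rm s}/(4\pi)$, which multiplies
$1/(1-x)_+$ in the \MSb\ splitting functions \cite{Kor}. Moch, Vermaseren and
Vogt \cite{MVV03} presented the fermionic part of $A_3$, found also by Berger
\cite{Berger}, together with the coefficients $B_2$ and $D_2^{\rm DIS}=0$ needed
at next-to-next-to-leading logarithmic accuracy. Since then $A_3$ \cite{MVV04}
and $A_4$ \cite{A4} have been completed, the resummation has been extended by two
orders \cite{N34LL}, and the four-loop splitting functions \cite{GMSY} have fixed
$B_4$ exactly \cite{MV26}.

The N$^4$LL exponent now lacks only $A_5$, for which a rough estimate is
available \cite{Herzog}. The terms $\nf^{l-1}$ of $A_l$ are known for every $l$
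\cite{Gr94}. So are the abelian terms $C_F^2\nf^{l-2}$ \cite{Grozin}, but the
method used for them does not apply to the non-abelian terms $C_FC_A\nf^{l-2}$.
To our knowledge these have been obtained only for $l\le4$, from fixed-order
calculations \cite{MVV03,Berger,nf2}. Here we determine them for all $l$. This
extends the fermionic result for $A_3$ to every order.

We work at the $d$-dimensional fixed point, following the large-$\nf$ method of
refs.~\cite{VPH,Gr94}. The closest earlier calculation is that of the quark mass
anomalous dimension at order $1/\nf^2$ \cite{CDGM}. It involves the same gluon
self-energy graphs, which we evaluate afresh with a gauge-invariant cutoff.

\section{Threshold resummation}

At large Mellin moments $N$ the quark coefficient function of $F_2$ is
proportional to $\exp G^N$, with
\begin{equation}
 G^N=\ln N\,g_1+g_2+\as\,g_3+\as^2\,g_4+\as^3\,g_5+\ldots\; ,
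\end{equation}
where the $g_l$ depend on $\as\ln N$. The coefficient $A_l$ first enters in
$g_l$, through the term $\frac12A_l\,\as^l\ln^2N$.

Let $\bar n=\frac43T_F\nf$ with $T_F=\frac12$, and $\lambda=\bar n\as$. At fixed
$\lambda$, for a parton with quadratic Casimir $C_R$ and in $d=4-2\ep$ dimensions,
\begin{align}
 A&=4C_R\as\big[\gamma_0(\lambda)+\as C_F\gamma_F(\lambda)
      +\as C_A\gamma_A(\lambda)+{\cal O}(\as^2)\big]\,, \label{Aexp}\\
 \frac{d\ln\as}{d\ln\mu^2}&=-\ep+\lambda-\as C_F\beta_F(\lambda)
      -\as C_A\beta_A(\lambda)+{\cal O}(\as^2)\,. \label{beta}
\end{align}
The leading function \cite{Gr94} and the $\beta$-function (eq.~(10) of
ref.~\cite{Gr96}) are given by
\begin{align}
 \gamma_0(\ep)&=\frac{\Gamma(4-2\ep)}{6\,\Gamma(1+\ep)\Gamma^2(2-\ep)\Gamma(1-\ep)}\,,
 \qquad
 \beta_F'(\ep)=-\frac{2(1+\ep)(1-2\ep)(3-2\ep)}{(2-\ep)(1-\ep)}\,\gamma_0(\ep)\,,
 \nonumber\\
 \beta_A'(\ep)&=-\frac{20-43\ep+32\ep^2-14\ep^3+4\ep^4}{2(2-\ep)(1-\ep)^2}\,
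 \gamma_0(\ep)\,,\qquad \beta_F(0)=0\,,\quad \beta_A(0)=\frac{11}3\,.
\end{align}
At the zero $a_*$ of eq.~(\ref{beta}) we write
\begin{equation}\label{Astar}
 A(a_*)=4C_R\,\bar a\,\big[1+\bar a\,(C_FR_F+C_AR_A)+{\cal O}(\bar a^2)\big]\,,
 \qquad \bar a=\ep\,\gamma_0(\ep)/\bar n\,.
\end{equation}
The \MSb\ coefficients $A_l$ do not depend on $\ep$. Inserting $a_*$ into
eq.~(\ref{Aexp}) therefore gives
\begin{equation}\label{gamX}
 \gamma_X(\ep)=\gamma_0^2(\ep)\,R_X(\ep)-\frac{\beta_X(\ep)}{\ep}\,
 \frac{d}{d\ep}\big[\ep\,\gamma_0(\ep)\big]\,,\qquad X=F,\,A\,.
\end{equation}

Throughout we use $p=d-2=2\nu$, $E=d-1$ and
\begin{align}
 \Theta&=\psi'(d/2)-\z2\,,\qquad
 \Psi_1=\psi(d-1)+\psi(\ep)-\psi(d/2)-\psi(1)\,,\nonumber\\
 \Psi_2&=\psi'(d-1)-\psi'(\ep)-\psi'(d/2)+\psi'(1)\,.
\end{align}
The abelian term comes from the vacuum polarization alone. It is minus the
relative correction to the current correlator of large-$\nf$ QED, and eqs.~(1.5)
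and (1.7) of ref.~\cite{GTK} give $R_F=6\,\Theta+16E/d^2$. Our main result,
derived in sections 3 and 4, is
\begin{equation}\label{RA}
 \boxed{\;R_A=-2\z2-\Theta-\Psi_1^2-\Psi_2
 +\Big(1-\frac5p-\frac2E-\frac2d\Big)\Psi_1-2-\frac7p+\frac4E+\frac3d\;}
\end{equation}
Its expansion about four dimensions starts as
\begin{align}
 R_A={}&\frac{11}{3\ep}+\frac{22}9-2\z2+\Big[\frac{1099}{216}-14\z3\Big]\ep
 +\Big[\frac{8365}{1296}+\frac{44}3\z3-21\z4\Big]\ep^2\nonumber\\
 &+\Big[\frac{67723}{7776}+\frac{223}9\z3+22\z4-68\z5\Big]\ep^3+\ldots\;.
\end{align}
The pole cancels in eq.~(\ref{gamX}). Denoting the coefficient of
$C_RC_A\nf^{l-2}$ in $A_l$ by $A_l^{\rm na}$, we find
\begin{align}
 A_2^{\rm na}&=\frac{268}9-8\z2\,,\qquad
 A_3^{\rm na}=-\frac{836}{27}+\frac{160}9\z2-\frac{112}3\z3\,,\nonumber\\
 A_4^{\rm na}&=\frac{923}{81}-\frac{608}{81}\z2+\frac{2240}{27}\z3-\frac{112}3\z4\,.
\end{align}
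These agree with refs.~\cite{KT,MVV03,Berger,nf2}. None of them is an input to
eq.~(\ref{RA}), so each of the nine numbers is a check. The next two orders are new:
\begin{align}
 A_5^{\rm na}={}&\frac{8737}{1458}-\frac{256}{243}\z2+\frac{1040}{81}\z3
 +\frac{1888}{27}\z4-\frac{256}{27}\z2\z3-\frac{2176}{27}\z5\,,\label{A5}\\
 A_6^{\rm na}={}&\frac{29497}{3645}-\frac{640}{729}\z2-\frac{303584}{3645}\z3
 +\frac{9376}{243}\z4+\frac{5120}{243}\z2\z3+\frac{37888}{243}\z5
 -\frac{512}9\z3^2-\frac{3328}{27}\z6\,.
\end{align}
For $X=F$, eq.~(\ref{gamX}) returns the five-loop term of ref.~\cite{Grozin}. The
complete $\nf^3$ part of $A_5$ is thus
\begin{equation}\label{A5full}
 A_5\big|_{\nf^3}=C_RC_A\,A_5^{\rm na}+C_RC_F\Big[\frac{15211}{729}
 +\frac{3728}{81}\z3-\frac{640}9\z4+\frac{256}9\z5\Big]\,,
\end{equation}
with $C_R=C_F$ for quarks and $C_R=C_A$ for gluons.

\section{Soft-gluon exchange at the fixed point}

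Consider the transverse-momentum dependent soft factor $W(b)$. It consists of two
wedges of light-like Wilson lines along $n$ and $\tilde n$, at transverse distance
$b$. With the lines damped at large distances, $\ln W=-YK(b)+{\cal O}(Y^0)$, where
$Y$ is the rapidity range, and the renormalized Collins--Soper kernel obeys
$dK_{\rm ren}/d\ln\mu^2=A$ \cite{CS}. The bare kernel $K$ differs from it by a
$b$-independent counterterm. For $\ep>0$ the coupling at the scale $1/b$ tends to
$a_*$, hence
\begin{equation}\label{Kb}
 K(b)=A(a_*)\ln b^2+\mbox{const}\qquad (b\to\infty)\,.
\end{equation}
We compute the bare kernel for $3<d<4$ and drop all contributions to the constant.
Space-like squares are taken to be positive.

Summing the quark bubbles, and choosing a non-local Feynman gauge, gives the gluon
propagator $\delta_{\mu\nu}D(k^2)$ with
\begin{equation}
 1/D=\Pi=k^2P=(k^2)^\nu\,\big[1+(k^2/\Lambda^2)^\ep\big]\,.
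\end{equation}
The second term is the Yang--Mills action, which acts as a gauge-invariant
ultraviolet cutoff. The vertex $\Gamma_{\mu\nu\rho}$ is the sum of the tree vertex
and the quark triangle. Its divergence in one index is the difference of the
tensors $(k^2\delta_{\mu\nu}-k_\mu k_\nu)P$ of the other two legs. In this
normalization each gluon loop gives a factor $\bar a$ and the measure
$\int_k=\Gamma(\nu)\,\pi^{-d/2}\int d^dk$. One-gluon exchange yields
$K=4C_R\bar aH$, with
\begin{equation}
 H=\int dH(k)=\ln b^2\Lambda^2+\mbox{const}\,,\qquad
 dH(k)=\Gamma(\nu)\,\pi^{-\nu}d^{\,p}k\,(1-\cos k\!\cdot\!b)\,D(k^2)\,.
\end{equation}
We write the next non-abelian term as $4C_RC_A\bar a^2K_A$, so that
$K_A=R_AH+\mbox{const}$. By exponentiation \cite{GFT} it consists of the gluon
self-energy, the three-gluon graphs and the crossed ladders.

\paragraph{The graphs.}
The self-energy multiplies $D$ by $1+C_A\bar a\,\Sigma(k^2)$.

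In a three-gluon graph, let $k_1$ and $k_2$ attach to the $n$-lines and
$k=k_1+k_2$ to an $\tilde n$-line. Put $x=n\!\cdot\!k_1/n\!\cdot\!k=1-\bar x$ and
$D_i=D(k_i^2)$, and similarly for $\Pi$ and $P$. After integration over $k_1$ at
fixed $x$,
\begin{equation}\label{Vdef}
 n^\mu n^\nu\Gamma_{\mu\nu\rho}\to n\!\cdot\!k\,\Big[V\,n_\rho
 +V'\,\frac{n\!\cdot\!k}{k^2}\,k_\rho\Big]\,,\qquad
 \varphi(x)=\int_{k_1}\delta\Big(x-\frac{n\!\cdot\!k_1}{n\!\cdot\!k}\Big)D_1D_2\,V\,,
\end{equation}
where the tree vertex has $V\propto1-2x$. The term $V'$ cancels the eikonal
denominator of the $\tilde n$-line and gives no factor $Y$. Together with its
mirror image, the graph multiplies $dH$ by $-\int_0^1dx\,\varphi(x)/x$.

The sum over the two transverse positions produces the factor
\[
 1-\cos k\!\cdot\!b-\cos k_1\!\cdot\!b+\cos k_2\!\cdot\!b
 =(1-\cos k\!\cdot\!b)(1-\cos k_1\!\cdot\!b)+\sin k\!\cdot\!b\,\sin k_1\!\cdot\!b\,.
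\]
The last term drops out at $x=0$ and is ultraviolet finite, so it only changes the
constant. We write $\bar\varphi$ for $\varphi$ with the factor
$1-\cos k_1\!\cdot\!b$ inserted. For $kb\gg1$ this factor matters only at small $x$.

For the ladders let $\sigma$ and $\tau$ be the logarithms of the distances along
the two lines. The one-gluon density depends on $z=\sigma+\tau$, and
$H=\int dz\,\bar w(z)$. Here $\bar w=w_0-w_b$ is the difference of the exchanges at
transverse distances $0$ and $b$. Summed over positions, the crossed pairs give
$\int dz_2\,\bar w(z_2)\int d\sigma_1d\tau_1\,\bar w(z_1)$ over the region
$\sigma_1>\sigma_2$, $\tau_1<\tau_2$. There is also an ultraviolet-finite term
$\bar w(z_1)w_b(z_2)$ with $z_1>z_2$, which we drop. The part $\bar\varphi(0)=H$ of
the three-gluon graphs gives minus the same integral with $\tau_1$ unrestricted.
The divergence in the relative rapidity thus cancels, and
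\begin{equation}\label{KA}
 K_A=\int dH(k)\Big\{\Sigma(k^2)-\int_0^1\frac{dx}x\,
 [\bar\varphi(x)-\bar\varphi(0)]\Big\}
 -\int_{z_1>z_2}\!\!dz_1dz_2\,(z_1-z_2)\,\bar w(z_1)\bar w(z_2)\,.
\end{equation}

\paragraph{Ward identities.}
Contracting eq.~(\ref{Vdef}) with $k^\rho$ gives $V+V'=\bar x^2P_2-x^2P_1$.
Contracting it with $n^\rho$ gives $V'$, to which only the quark triangle
contributes. Hence $\varphi=\varphi_W+\varphi_T$, where $\varphi_T$ is the
contribution of $-V'$ and
\begin{equation}
 \varphi_W=\bar x^{\nu+1}\cD(xk^2)-x^{\nu+1}\cD(\bar xk^2)\,,\qquad
 \cD(q^2)=\Gamma(\nu)\,\pi^{-\nu}\!\int d^{\,p}l\,D(l^2+q^2)\,.
\end{equation}
For $x\to0$ the momentum $k_1$ becomes parallel to $n$, and the Ward identity for
this leg fixes $V$. With $\kappa=k_2^2-k^2$ and $D=D(k^2)$ it gives
\begin{equation}\label{soft}
 D\,D_2\,V\to 2\,(D-D_2)/\kappa-D/k_2^2\,.
\end{equation}
The $k_1$-integration turns a term $1/(\kappa+q^2)$ into $\cD(xq^2)$. Let
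$\varphi_T^0$ be the resulting small-$x$ form of $\varphi_T$. The ladders and the
contributions of $\varphi_W+\varphi_T^0$ are bilinear in the propagator, and we
evaluate them first.

\paragraph{The bilinear terms.}
We use the Mellin representation
\[
 D(k^2)=\int\frac{dj}{2\pi i}\,\frac{\pi\Lambda^{2j}}{\ep\sin(\pi j/\ep)}\,
 (k^2)^{-\nu-j}\,,\qquad 0<{\rm Re}\,j<\ep\,,
\]
and set $b^2=4$. The limit $b\Lambda\to\infty$ is governed by $j=0$. For a single
power, with $f_\pm(j)=\Gamma(1\pm j)\Gamma(\nu)/\Gamma(\nu+j)$,
\[
 H=\frac{f_-(j)}j\,,\qquad \cD(q^2)=\frac{f_+(j)}{j\,(q^2)^{j}}\,,\qquad
 \bar w(z)=f_-(j)\,\big[e^{jz}-e^z(1+e^z)^{j-1}\big]\,.
\]
Assign the index $j_1$ to $D_1$ and $j_2$ to the other propagator, and let
$j=j_1+j_2$. The weight $(\sin\pi j_1/\pi)\int_0^\infty d\kappa\,\kappa^{-j_1}$
maps $1/(\kappa+q^2)$ to $(q^2)^{-j_1}$. Applying it to eq.~(\ref{soft}) gives
\begin{equation}
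 \varphi_T^0=2(\omega-1)\,\cD(xk^2)\,,\qquad
 \omega=\omega(j_1,j_2)=\frac{\Gamma(\nu+j)}{\Gamma(1+j_1)\Gamma(\nu+j_2)}\,.
\end{equation}
Including the factor $1-\cos k_1\!\cdot\!b$ replaces $\cD(q^2)$ by
\[
 -\frac{\Gamma(\nu)}{\Gamma(\nu+j_1)}\int\frac{du}{2\pi i}\,
 \Gamma(u)\Gamma(u-j_1)\,(q^2)^{-u}\,,\qquad 0<{\rm Re}\,u<{\rm Re}\,j_1\,,
\]
and $\omega$ by $\omega(u,j_2)$. For $kb\gg1$ only two poles in $u$ matter. The
pole at $u=j_1$ gives the analytic continuation of $\int dx\,\varphi/x$. The pole
at $u=0$ adds
$[\psi(-j_1)-\psi(1)+2\psi(\nu+j_2)-\ln k^2]\,f_-(j_1)/j_1$ to the $x$-integral in
eq.~(\ref{KA}). In the ladder we may replace $\bar w(z_2)$ by $w_0(z_2)$, which
changes only the constant. The remaining integrals are Beta functions. Since we may
symmetrize in $j_1$ and $j_2$, the three contributions to $K_A$ are, in this order,
\begin{align}
 K_1&=\frac{f_-(j)}j\,\frac{f_+(j_1)}{j_1^2}\Big[
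 \frac{(\nu+1+j_1)\,\Gamma(1-j_1)\Gamma(\nu+1)}{\Gamma(\nu+2-j_1)}+2\omega-2\Big]\,,
 \nonumber\\
 K_2&=-\frac{f_-(j_1)f_-(j_2)}{2j_1j_2}\,
 \big[\psi(\nu+j_1)+\psi(\nu+j_2)-2\psi(1)\big]\,,\\
 K_3&=-\frac{f_-(j)}j\,\frac{f_+(j_1)}{j_1^2}\;\omega\,
 \Gamma(1-j_1)\Gamma(1+j_1)\,.\nonumber
\end{align}
The double pole at $j_1=0$ cancels in $K_1+K_3$. The residue of the simple pole is
\[
 \frac{f_-(j_2)}{j_2}\Big[\frac2p+\frac4d+\psi(\nu)+\psi(\nu+j_2)-2\psi(1)\Big]\,,
\]
and its $\psi$-functions cancel against $K_2$ after symmetrization. With
$S=\psi(\nu)-\psi(1)$ the symmetrized sum is
\begin{align}
 &\frac{f_-(j)}j\Big[\Big(\frac1p+\frac2d\Big)\Big(\frac1{j_1}+\frac1{j_2}\Big)
 +C_0+{\cal O}(j_1,j_2)\Big]\,,\nonumber\\
 &C_0=-S^2-2\z2-\Theta+\frac8{pd}+\frac8{d^2}\,,\label{C0}
\end{align}
where the remainder is holomorphic. A factor $j_i$ removes a pole of the Mellin
weight, so the remainder gives a constant. The bilinear terms therefore equal
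\begin{equation}\label{bil}
 \int dH(k)\Big[\Big(\frac2p+\frac4d\Big)\ell(k)+C_0\Big]\,,\qquad
 \ell(k)=\int_{k^2}^\infty dq^2\,(q^2)^{\nu-1}D(q^2)\,.
\end{equation}

\paragraph{The triangle.}
The integral $C_1=\int_0^1dx\,(\varphi_T-\varphi_T^0)/x$ has no subdivergence. We
can thus evaluate it for $\Lambda\to\infty$ and $k^2=1$, where $\varphi_T^0=2S$.
The Dirac trace with three factors $n\!\cdot\!\gamma$ gives
\[
 -V'=\frac2{\Gamma(1-\nu)B(\nu+1,\nu+1)}\int\frac{d^dl}{\pi^{d/2}}\,
 \frac{\xi(1-\xi)(x-\xi)}{l^2\,(k-l)^2\,(l-k_1)^2}\,,\qquad
 \xi=\frac{n\!\cdot\!l}{n\!\cdot\!k}\,.
\]
Let $\{\cdots\}$ denote the two-loop integral with these three propagators and
$D_1D_2$. We apply the triangle rule \cite{CT}, generated by
$\partial_{k_1}\!\cdot(k_1-l)$, to the weight $\xi(1-\xi)X(x)$ with a test function
$X$. The usual diagonal term has the coefficient $d-2-2\nu=0$, which leaves
\[
 \big\{\xi(1-\xi)(x-\xi)X'\big\}=\nu\,\Big\{\xi(1-\xi)X\Big[
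 \frac{(l-k_1)^2-l^2}{k_1^2}+\frac{(l-k_1)^2-(k-l)^2}{k_2^2}\Big]\Big\}\,.
\]
The right-hand side consists of one-loop bubbles. They are evaluated with
\[
 \int_{k_1}\delta\Big(x-\frac{n\!\cdot\!k_1}{n\!\cdot\!k}\Big)
 (k_1^2)^{-a}(k_2^2)^{-a'}=\frac{\Gamma(\nu)\Gamma(a+a'-d/2)}{\Gamma(a)\Gamma(a')}\,
 x^{\nu-a}\,\bar x^{\nu-a'}\,,
\]
and the result is
\begin{equation}
 \frac{d\varphi_T}{dx}=-2\Big[\frac{1-\bar x^{\nu+1}}x-\frac E\nu\,\bar x^\nu\Big]
 +(x\leftrightarrow\bar x)\,.
\end{equation}
Since $\varphi_T$ is odd under $x\leftrightarrow\bar x$, this implies
$\varphi_T(0)=2S$, in agreement with the Ward identity. Finally
\begin{equation}\label{C1}
 C_1=-\int_0^1dx\,\ln x\,\frac{d\varphi_T}{dx}
 =-S^2+3\,\Theta+\frac4{p^2}+\frac{16}{pd}\,.
\end{equation}

\section{Gluon self-energy}

It remains to compute $\Sigma$ for $k^2=1\ll\Lambda^2$. We project every graph on
its transverse part. Tadpoles with the tree-level four-gluon vertex are polynomial
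in $k$ and do not contribute to the term $(k^2)^\nu$. We need the bubble integral
\[
 \cG(a,a')=\int_{k_1}(k_1^2)^{-a}(k_2^2)^{-a'}=\Gamma(\nu)\,
 \frac{\Gamma(d/2-a)\Gamma(d/2-a')\Gamma(a+a'-d/2)}
 {\Gamma(a)\Gamma(a')\Gamma(d-a-a')}\,.
\]
Let $\eta$ be the length of the component of $k_1$ orthogonal to $k$. A factor
$\eta^2$ in the integrand gives a factor $E/2$ and shifts $d\to d+2$ in the fraction.

\paragraph{Quark and ghost loops.}
The two-loop quark graphs have the colour factors $C_F$ (two self-energy
insertions) and $C_F-C_A/2$ (crossed). Their abelian sum is $R_F$. With a gluon
propagator $(q^2)^{-\nu-\delta}$, for which $\ell=1/\delta$, the insertions give
\[
 \Sigma_{\rm ins}=\frac{2p\,f_+(\delta)}\delta\,B(1-\delta,\nu+1)\,
 \frac{\cG(1+\delta,1)}{\cG(1,1)}\,\frac E{E-\delta}
 \to\frac{4p}d\Big[\ell+\Psi_1+\frac3p+\frac2d+\frac1E\Big]\,.
\]
The $C_A$ part of these graphs and the ghost loop are therefore
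\begin{equation}\label{Sq}
 \Sigma_{\rm q}=\frac{\Sigma_{\rm ins}-R_F}2
 =\frac{2p}d\,(\ell+\Psi_1)-3\,\Theta+\frac6d-\frac2E\,,\qquad
 \Sigma_{\rm gh}=\frac{\cG(1,1)}{4E}\,.
\end{equation}

\paragraph{The gluon loop.}
This graph is $(2E)^{-1}\int_{k_1}D_1D_2\,|\Gamma|^2$, summed over polarizations.
We split it at $k_1^2=M^2$, with $1\ll M\ll\Lambda$. Non-integer powers of $M$
cancel between the two regions and are dropped.

The region above $M$ contributes to $(k^2)^\nu$ only as a correction to the
zero-momentum quark-gluon vertex, at either end of a soft quark loop. The Ward
identity gives
$\Gamma_{\mu\nu\rho}=\partial_\rho[(q^2\delta_{\mu\nu}-q_\mu q_\nu)P]$ there, and
the Dirac algebra leads to
\begin{equation}\label{Sh}
 \Sigma_{\rm h}=-\frac{2E}d\int_{q^2>M^2}\Big[\frac D{q^2}-\frac{dD}{dq^2}\Big]
 =-\frac{2E}p\Big[\ell-\ln M^2+\frac2d\Big]\,.
\end{equation}

Below $M$ we have $D=(k^2)^{-\nu}$, and only the quark triangle survives in
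$\Gamma$. If at least one internal gluon is longitudinal, the Ward identity reduces
the graph to
\[
 \Sigma_{\rm L}=\frac1{2E}\int_{k_1}\frac{D_1D_2}{k_1^2}\Big[2E(1-\Pi_2)^2
 -\frac{2\eta^2}{k_2^2}(1-\Pi_2)^2+\frac{\eta^2}{k_2^2}\Big]\,.
\]
Inserting $(k_1^2)^{-\delta}$ and replacing $1/\delta$ by $\ln M^2$, the three
terms give
\begin{equation}\label{SL}
 \Sigma_{\rm L}=-\frac2p\,(2\ln M^2+\Psi_1)
 +\Big[\frac4{pd}\Big(\ln M^2+\frac2d\Big)-\frac2{pE}\Big]+\frac1{p^2}\,.
\end{equation}

\paragraph{Transverse gluons.}
The momenta $k_1$, $k_2$ and $k_3=k$ form a triangle. Let $\theta_i$ be the angle
opposite to $k_i$, so that $|k_i|=\rho\,s_i$ with $\rho=1/s_3$, and define
\begin{gather*}
 s_i=\sin\theta_i\,,\qquad t_i=\cot\theta_i\,,\qquad u_i=s_i^p\,,\qquad
 m_3=(t_1+t_2)u_3-t_2u_1-t_1u_2\quad\mbox{(and cyclic)}\,,\\
 F(\theta)=\int_0^\theta d\phi\,\sin^p\phi\,,\qquad Z=F(\pi)\,,\qquad
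 \Phi=Z-\sum_iF(\theta_i)\,.
\end{gather*}
Note that $t_1t_2+t_2t_3+t_3t_1=1$, and that $\Phi$ vanishes if any $\theta_i=0$.
The scalar triangle in $d+2$ dimensions is expressed by $\Phi$ \cite{DT}:
\[
 \int d^3\alpha\,\delta\big(1-\textstyle\sum\alpha_i\big)\,
 (\alpha_2\alpha_3k_1^2+\alpha_3\alpha_1k_2^2+\alpha_1\alpha_2k_3^2)^{\nu-1}
 =\displaystyle\frac{B(\nu,\nu)}2\,\frac{\rho^{\,p-2}\,\Phi}{s_1s_2s_3}\,.
\]
Each gluon has one transverse polarization in the plane of the triangle and $p$
orthogonal to it. Let $\rho^{\,p-1}\Gamma_i$ be the amplitude with only gluon $i$
polarized in the plane, and $\rho^{\,p-1}\Gamma_0$ that with all three in the
plane. One-loop tensor reduction of the quark triangle to the above integral and
three bubbles gives
\begin{equation}\label{amp}
 \Gamma_3=\frac{E\,(p-1+t_1t_2)\,\Phi-m_3}{p\,s_3}\,,\qquad
 \Gamma_0=-\frac{E\,\Phi}{s_1s_2s_3}+t_1t_2u_3+t_2t_3u_1+t_3t_1u_2\,,
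\end{equation}
with $\Gamma_{1,2}$ following cyclically. At $p=2$, where $\Phi=s_1s_2s_3$, these
reduce to the tree vertex.

Write $\av{\cdots}=\int d\theta_1d\theta_2\cdots$ over $\theta_i>0$. Using
$\eta=s_1s_2/s_3$ and $d^dk_1\propto\eta^{\,p+1}s_3^{-2}\,d\theta_1d\theta_2$, the
transverse part of the gluon loop becomes
\begin{equation}
 \Sigma_{\rm T}=\frac{2J}{pEZ}\,,\qquad
 J=\Big\langle\frac\eta{u_3}\Big[p\sum_{i=1}^3\Gamma_i^2+\Gamma_0^2\Big]\Big\rangle
 =\Big\langle\frac{X_2\Phi^2+X_1\Phi+X_0}{u_3}\Big\rangle\,.
\end{equation}
We abbreviate $t=t_3$, $c=1+t^2$, $y=t_1+t_2=1/\eta$, $\Delta=(t_2-t_1)/y$,
$r=u_1/u_3$ and $\chi=2+(p+3)t^2$. Squaring eq.~(\ref{amp}) gives
\begin{align}
 X_2={}&pE^2\eta c+p^2Ey+2pE^2t-\frac{2E^3}p\,tc
 +\frac Ep\,y\,\big[1+4Et^2+E(p+3)t^4\big]\,,\nonumber\\
 \frac p{2E}X_1={}&t(\chi+1)m_3-2(Ec-p)u_3+\Big(\frac{dc}2-p\Big)(u_1+u_2)
 +\frac p2\,c\Delta(u_1-u_2)\,,\label{X}\\
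 \frac p2\frac{X_0}{u_3}={}&\chi t_2\frac{(u_1-u_3)^2}{u_3}
 +\big[t\chi-\eta(1+Et^2)\big]r(u_1-u_2)-t\,ru_2\nonumber\\
 &+2t(E-p\eta t_1)u_1+\Big(\frac{p\eta}2-Et\Big)u_3\,,\nonumber
\end{align}
where the last equation holds after symmetrization in $1\leftrightarrow2$.

Large $k_1$ corresponds to $\theta_3\to0$, where
$\Phi=\theta_3u_1-\theta_3^E/E+\ldots$\,. We impose $s_3>s_0$ and drop powers of
$s_0$. The logarithmic divergence of the integrand of $J$ is
$-2pE\,s_1^{p+2}/\theta_3$, while $|k_1|<M$ means $s_3>s_1/M$. Since
$\int_0^\pi d\theta\,\sin^{p+2}\theta=ZE/d$, the two cutoffs are related by
\begin{equation}
 \cL\equiv\av{t\,u_1}=\int_0^\pi d\theta\,\sin^p\theta\,\ln\frac{\sin\theta}{s_0}
 \;\to\;Z\Big[\ln M-\frac1{Ed}\Big]\,.
\end{equation}

\paragraph{Integrals without $\Phi$.}
A product $s^a=s_1^{a_1}s_2^{a_2}s_3^{a_3}$, with $|a|=a_1+a_2+a_3$, is the
integrand of a bubble in $|a|+3$ dimensions. This fact, and the law of cosines, give
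\begin{align}
 \av{s^a}&=\frac{\sqrt\pi}2\,\Gamma\Big(1+\frac{|a|}2\Big)\prod_i
 \frac{\Gamma(\frac{1+a_i}2)}{\Gamma(1+\frac{|a|-a_i}2)}\,,\nonumber\\
 a_i\av{t_i\,s^a}&=T(a_1,a_2,a_3)=\sqrt\pi\,\Gamma\Big(\frac{1+|a|}2\Big)\prod_k
 \frac{\Gamma(1+\frac{a_k}2)}{\Gamma(1+\frac{|a|-a_k}2)}\,.\label{T}
\end{align}
We set $T_0=T(p,p,-p)$ and $Z_-=\int_0^\pi d\theta\,\sin^{p-2}\theta=pZ/(p-1)$. Two
integrals involve $t_2$:
\begin{align}
 Q&=\av{t_2(u_1-u_3)^2/u_3}=-\frac Z2\,\Psi_1\,,\nonumber\\
 Q'&=\av{c\,t_2(u_1-u_3)^2/u_3}=\frac1{p-1}\Big[pQ-2p\cL+\frac{2Z}{p-1}\Big]\,.
\end{align}
The first is the limit $a_2\to0$ of eq.~(\ref{T}). The second follows by
integrating $\partial_{\theta_1}-\partial_{\theta_3}$ of $t\,t_2(u_1-u_3)^2/u_3$ at
fixed $\theta_2$, with the boundary terms $-2Z_-$ at $\theta_3=0$ and $Z_--Z$ at
$\theta_1=0$. The other terms of $X_0$ are elementary, and
\begin{equation}\label{X0}
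 \frac p2\av{X_0/u_3}=(p+3)\Big(Q'-\frac{Z_-}d\Big)-EQ-\frac{T_0}2
 +2\Big(E-\frac pd\Big)\cL+\Big(\frac E4-\frac1d\Big)Z\,.
\end{equation}

\paragraph{Integrals with $\Phi$.}
Since $d\Phi=-\sum_iu_i\,d\theta_i$, a vector field $v=(v^1,v^2,v^3)$ with
$\sum_iv^i=0$ satisfies
\begin{equation}\label{ibp}
 \av{\Phi^N\,{\rm div}\,v}=N\,\big\langle\Phi^{N-1}\textstyle\sum_iv^iu_i\big\rangle
 -\displaystyle\int d\theta_1\,\big[v^3\Phi^N\big]_{s_3=s_0}\,,\qquad N=1,\,2\,.
\end{equation}
For $p>1$ the other boundaries and the corners do not contribute below. We use
multiples of the divergence-free fields
\[
 v_{12}=(1,-1,0)\,,\quad v_{13}=(1,0,-1)\,,\quad
 v_1=(t_2+t_3,-t_3,-t_2)\,,\quad v_3=(-t_2,-t_1,t_1+t_2)\,.
\]
With $I_0=\av\Phi$ and $I_1=\av{r\Phi}$, eq.~(\ref{ibp}) yields the following
identities, each listed next to the field that generates it:
\begin{align*}
 &t\,v_{13}: & I_2&=\av{c\,\Phi}=\cL+(1-1/p)Z\,,\\
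 &r(t_2+t)\,v_{13}: & I_3&=\av{c\,r\Phi}=(Q-\cL-Z/p-Z/E)/E\,,\\
 &c\,r\,s_1^2t_1\,v_{13}: & I_4&=\av{c\Delta r\Phi}=(p/d)\,\big[I_3+Z/(Ed)\big]\,,\\
 &c\,(v_3/2+r\,v_1): & I_5&=\av{tc\,m_3\Phi/u_3}=pI_3-Q'+(1/2+1/E+1/d)Z_-\,,\\
 &v_{13}/u_3: & J_1&=\av{t\,\Phi^2/u_3}=(2/p)(I_1-I_0)\,,\\
 &c\,v_{13}/u_3: & J_2&=\av{tc\,\Phi^2/u_3}=(2/d)(I_3-I_2-Z/E)\,,\\
 &c\Delta\,v_{12}/u_3: & J_3&=\av{\eta c\,\Phi^2/u_3}=J_2/2+I_4\,,\\
 &\ln(s_1/s_2)\,v_{12}/u_3: & J_4&=\av{y\,\Phi^2/u_3}=4\av{\ln(s_1/s_2)\,r\Phi}\,.
\end{align*}
The field $(t+Et^3)\,v_3/u_3$ similarly gives
\[
 \big\langle y\,[1+4Et^2+E(p+3)t^4]\,\Phi^2/u_3\big\rangle
 =-2\av{(t+Et^3)\,m_3\Phi/u_3}-2Z_-\,.
\]
Inserting eq.~(\ref{X}), we obtain
\begin{align}
 J={}&pE\,(pJ_4+4I_1-4I_0)+pE^2J_3-\frac{2E^3}pJ_2\nonumber\\
 &+\frac{2E}p\,\big[2I_5-Z_--2EI_2+dI_3+pI_4\big]+\av{X_0/u_3}\,.\label{Jsum}
\end{align}

Only the first bracket is still needed. The integral $I_0$ is one-dimensional,
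\begin{equation}
 I_0=\frac{\pi^2}2Z-\frac32\int_0^\pi d\theta\,\theta^2\sin^p\theta
 =-\frac34\,Z\,\Theta\,.
\end{equation}
For the rest, the field $(s_1/s_2)^\delta\,r\,v_1$ and eq.~(\ref{T}) give
\[
 (p+\delta)\av{(s_1/s_2)^\delta\,r\Phi}=\frac Z\delta
 -\Big(\frac1\delta+\frac1p\Big)T(2p+\delta,-\delta,-p)
 +\frac1p\,T(p+\delta,p-\delta,-p)\,.
\]
The last term is even in $\delta$, and
$T(2p+\delta,-\delta,-p)=Z\exp(\delta\Psi_1/2+\delta^2\Psi_2/8+\ldots)$. The
coefficient of $\delta$ is therefore
\begin{equation}
 pJ_4+4I_1=-Z\,\Big[\frac{\Psi_1^2+\Psi_2}2+\frac{2\Psi_1}p\Big]\,.
\end{equation}

\paragraph{The sum.}
In eq.~(\ref{Jsum}) the poles at $p=1$ cancel. The term with $T_0$ cancels the
ghost loop, because $\Sigma_{\rm gh}=2T_0/(p^2EZ)$. We are left with
\begin{align}
 \Sigma_{\rm T}+\Sigma_{\rm gh}={}&-\frac{2E}d\ln M^2+6\,\Theta-\Psi_1^2-\Psi_2
 -\Big(1+\frac3p+\frac2E-\frac2d\Big)\Psi_1\nonumber\\
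 &-2+\frac3{p^2}-\frac1p+\frac4E-\frac3d-\frac4{d^2}\,.
\end{align}
Adding $\Sigma_{\rm q}$, $\Sigma_{\rm h}$ and $\Sigma_{\rm L}$ from
eqs.~(\ref{Sq})--(\ref{SL}) removes $\ln M^2$ and gives
$\Sigma=-(2/p+4/d)\,\ell+\Sigma_0$, with
\begin{equation}
 \Sigma_0=3\,\Theta-\Psi_1^2-\Psi_2+\Big(1-\frac5p-\frac2E-\frac2d\Big)\Psi_1
 -2+\frac4{p^2}-\frac3p+\frac4E-\frac1d-\frac8{d^2}\,.
\end{equation}
The term with $\ell$ cancels that in eq.~(\ref{bil}) for every $d$, as
eq.~(\ref{Kb}) requires. Hence $R_A=\Sigma_0+C_0-C_1$. With eqs.~(\ref{C0}) and
(\ref{C1}) this is eq.~(\ref{RA}), which extends to other $d$ by analyticity.

\section{Size of the five-loop terms}

The new coefficients are $A_5^{\rm na}\simeq-6.9407$ and
$A_6^{\rm na}\simeq-55.97$. For quarks in QCD, eq.~(\ref{A5full}) and $\gamma_0$ give
\begin{equation}
 A_5\simeq\ldots+23.294\,\nf^3-1.1517\,\nf^4\,.
\end{equation}
The non-abelian term contributes $-27.763\,\nf^3$ and so removes more than half of
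the abelian term $51.057\,\nf^3$. Since the other ingredients of $g_5$ are known,
the $\nf^3$ part of the coefficient of $\as^5\ln^2N$ in $G^N$ is now exact.

The terms of $A_5$ with fewer than three powers of $\nf$ are not determined by this
calculation, and they dominate for physical values of $\nf$. At $\nf=4$ the $\nf^3$
term is about $1.5\cdot10^3$, compared with the estimate
$A_5=(1.1\pm0.5)\cdot10^5$ \cite{Herzog}. That estimate is therefore still needed
for phenomenology. Eq.~(\ref{A5full}) provides an exact large-$x$ constraint on the
five-loop splitting functions.

\end{document}
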